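# Hölder-stable lifting of semiconcave functions and effective canonical convex functions in Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a semiconcave function on an Alexandrov space lifts to every noncollapsed Alexandrov space at Gromov–Hausdorff distance δ. The error in its values, its Lipschitz constant and its concavity is at most Cδ^{1/9}. The exponent is universal, C depends only on the dimension and a lower volume bound, and boundary is allowed. We also prove an effective form of Nepechiy's theorem on convex approximation of the squared distance: a fixed power of the approximation error is summable over dyadic scales, uniformly in the point and the space.

## 1. Introduction

Alexandrov spaces are complete and finite-dimensional, have curvature ≥ −1, and may have boundary. We write $|xy|$ for distance and $d_p=|p\,\cdot|$.

### Previous results

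Perelman [Per] and Kapovitch [Ka] constructed particular strictly concave functions that lift along noncollapsing sequences. Petrunin asked whether $-d_p^2$ can be approximated by almost $(-2)$-concave functions, and whether all $\lambda$-concave functions and convex hypersurfaces lift [Pe, 7.3.6, 9.1.3, 9.1.3′].

Nepechiy [Ne, Theorem A] answered the first question. Near each point $p$ there is a liftable 2-convex function equal to $d_p^2+o(d_p^2)$. Neither the radius nor the error is estimated.

The strongest lifting result I know of is due to Lebedeva [Le, Theorem 2]. A compact convex body in a noncollapsed limit without boundary lifts if the curvature bound is positive or the body is strongly convex. In [Le, §6] she outlines how to deduce lifts of $\lambda$-concave functions, locally, and globally on compact limits without boundary. Her proof uses Nepechiy's functions and a finite subcover, and gives no rate.

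### New results

The notation $f''\le\lambda$ means $\lambda$-concavity, where $\lambda$ may vary (see §2).

**Theorem 1.** For $n\ge2$ and $v>0$ there are $C,\delta_0>0$ with the following property. Let $A$ and $X$ be Alexandrov spaces isometrically embedded in a metric space $Z$, with $\dim X=n$. Let $U\subset X$ be open, with $\operatorname{vol}B_X(x,1)\ge v$ for all $x\in U$.

Let $0<\delta\le\delta_0$, put $t=\delta^{1/9}$, and let $N$ be the open $12t$-neighbourhood of $U$ in $Z$. Assume that every point of $A\cap N$ is within $\delta$ of $X$, and every point of $X\cap N$ is within $\delta$ of $A$.

Let $f:Z\to\mathbb R$ and $\lambda:Z\to[-1,1]$ be 1-Lipschitz, with $f''\le\lambda$ on $A\cap N$. Then there is a locally $(1+C\delta^{1/9})$-Lipschitz function $u:U\to\mathbb R$ with
$$|u-f|\le4\delta^{1/9},\qquad u''\le\lambda+C\delta^{1/9}.$$

Lipschitz functions extend, so defining $f$ and $\lambda$ on all of $Z$ is no restriction. One may take $U=X$. If $\lambda\neq0$ is constant and $U$ is bounded, multiplying $u$ by $\lambda/(\lambda+Ct)$ gives, for small $\delta$, an exactly $\lambda$-concave lift with error $O(\delta^{1/9})$.

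I do not claim that $1/9$ is optimal. In §6 we show that no exponent above $1/2$ is possible and that the volume bound is necessary.

For $p\in X$, let $e_p(r)$ be the minimum of $1$ and
$$\inf\Big\{r^{-2}\sup_{B(p,r)}|F-d_p^2|\ :\ F\text{ is 2-convex on }B(p,r)\Big\}.$$
Put $\bar e_p(r)=\sup_{s\le r}e_p(s)$.

**Theorem 2.** Let $\dim X=n\ge2$ and $\operatorname{vol}B(p,1)\ge v$.

(a) $\displaystyle\sum_{k\ge0}e_p(2^{-k})^{18n+9}\le C(n,v)$.

(b) Let $r\le1$. Suppose $B(p,2r)$ is at pointed Gromov–Hausdorff distance less than $\delta r$ from the $2r$-ball about the vertex of a finite-dimensional nonnegatively curved Euclidean cone. Then $e_p(r)\le C(n,v)\delta^{1/9}$.

(c) There are absolute constants $c,C>0$ such that, if $\bar e_p(64R)\le c$, some 2-convex function $F$ on $B(p,R)$ satisfies
$$d_p^2\le F\le\big(1+C\,\bar e_p(64d_p)\big)\,d_p^2 .$$

Since $e_p(r)\le4e_p(s)$ for $r\le s\le2r$, part (a) gives $\bar e_p(r)\to0$. So (c) recovers Nepechiy's function, (b) bounds its error, and Theorem 1 lifts it on smaller balls at a Hölder rate.

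Part (a) also gives a uniform statement. At every point, all but $C\varepsilon^{-18n-9}$ dyadic radii satisfy $e_p(r)\le\varepsilon$. In particular, for $\varepsilon\le 1$, some radius $r\ge\exp(-C\varepsilon^{-18n-9})$ does.

Finally, we quantify the positive curvature case of Lebedeva's theorem. A set is *convex* if it contains all shortest paths between its points.

**Corollary 3.** Let $A,X\subset Z$ be $n$-dimensional Alexandrov spaces, $n\ge 2$, at Hausdorff distance at most $\delta$, where $0<\delta\le\delta_0(n,v)$. Suppose $A$ has curvature ≥ 1 and no boundary, and all unit balls of $X$ have volume ≥ $v$. Let $\Omega\subsetneq A$ be compact and convex with nonempty interior, and put $\rho=\operatorname{dist}(\cdot,A\setminus\Omega)$. Then there is a compact convex set $\Omega'\subset X$ with
$$X\cap\{\rho\ge C(n,v)\delta^{1/9}\}\subset\Omega'\subset\{\rho\ge\delta^{1/9}\}.$$

### Method and credit

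The proofs do not use the theorems of [Ne] or [Le]. We use Perron's method and doubling of variables, as for viscosity solutions [CIL]. This requires a barrier at only one point, which a perturbation forces to be quantitatively regular. No induction over singularities is needed.

Several ideas are borrowed:

- Adding distance functions to make a minimum point regular is Petrunin's device, used in [ZZ]. Lemma 6 is a quantitative version, combined with Perelman's idea of summing squares of distance coordinates.
- The barrier, a squared distance minus an almost quadratic convex function, has the same form as in [Le].
- Lemma 5 is an analogue for functions of [Le, Lemma 3] and of the proof of [Pe, 3.3.1].
- The gluing in Theorem 2(c) is a variant of Nepechiy's self-improvement.
- Counting bad scales by a monotone quantity is familiar from quantitative stratification [LN].

## 2. Standard facts

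As in [Pe, Ne], a locally Lipschitz function $f$ is *$\lambda$-concave* if $f(\gamma(s))-\lambda s^2/2$ is concave along unit-speed geodesics $\gamma$. If there is boundary, this is required of the pull-back of $f$ to the double. A function $F$ is *2-convex* if $-F$ is $(-2)$-concave. We write $D_xf$ for the differential on the tangent cone $T_x$, and $\Sigma_x$ for the space of directions.

**Quasigeodesics** [Pe, §5.1]. A locally Lipschitz function is $\lambda$-concave if and only if it is so along all quasigeodesics. Geodesics are quasigeodesics. Quasigeodesics have unit speed and unit one-sided tangent vectors $\gamma^\pm$, so $|\gamma(0)\gamma(s)|=|s|+o(s)$. Every direction is $\gamma^+(0)$ for some quasigeodesic $\gamma:\mathbb R\to X$.

For continuous $\lambda$, we write $f''\le\lambda$ if $(f\circ\gamma)''\le\lambda\circ\gamma$ as distributions along all quasigeodesics. This condition is local, and is preserved by minima and locally uniform limits. For constant $\lambda$, it suffices to have, at each point of each quasigeodesic, some $\alpha\in\mathbb R$ with
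$$f(\gamma(s))\le f(\gamma(0))+\alpha s+\lambda s^2/2+o(s^2).\tag{1}$$
If $f$ is $K$-concave on $B(x,2r)$, with $K\ge0$ and oscillation at most $M$, then restriction to quasigeodesics gives
$$|D_xf(\xi)|\le M/r+Kr\qquad(\xi\in\Sigma_x).\tag{2}$$

**Comparison.** In curvature $\ge-k$, where $0\le k\le1$,
$$(d_q^2/2)''\le1+k\,d_q^2.\tag{3}$$
Let $\log_yx\in T_y$ be a vector of length $|xy|$ tangent to a geodesic from $y$ to $x$. Let $\exp_yV$ be the endpoint of any quasigeodesic of length $|V|$ that starts in the direction of $V$. For $E=\log_yx$ and $|E|,|V|\le1$,
$$|x\,\exp_yV|^2\le|EV|^2+|E\wedge V|^2,\tag{4}$$
where $|EV|$ is the distance in $T_y$ and $|E\wedge V|=|E||V|\sin\angle(E,V)$.

Indeed, hinge comparison holds when one side is a quasigeodesic, by first variation and the inequality $(\cosh d_x)''\le\cosh d_x$. So it suffices to check (4) in normal coordinates on the hyperbolic plane. There the straight segment from $E$ to $V$, parametrized by $[0,1]$, has squared speed
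$$|EV|^2+\varrho^{-4}(\sinh^2\varrho-\varrho^2)\,|E\wedge V|^2$$
at radius $\varrho$. The coefficient is less than 1 for $\varrho\le1$.

**Tangent cones.** By the splitting theorem, $T_y$ is the product of a *Euclidean factor* $\mathbb R^k$ and a cone without lines. A direction that has an antipode lies in the Euclidean factor, and its antipode is unique. If $\dim X=n$, there is a distance-nondecreasing map $\Sigma_y\to S^{n-1}$ [BBI, 10.6.10].

We also use the first variation formula and the Bishop–Gromov inequality [BBI], and gradient curves [Pe, §§1.3, 2.1]. The distance between two gradient curves of $f$ grows at most by the factor $e^{\lambda\tau}$ in time $\tau$, provided $f$ is $\lambda$-concave along the geodesics joining them.

## 3. The Hopf–Lax transform

**Lemma 4.** Let $f$ be semiconcave near $y$. Let $G=\psi(d_x^2/2)$, where $\psi$ is $C^2$ and $c=\psi'(|xy|^2/2)>0$. If $f+G$ has a local minimum at $y$, then $E=\log_yx$ is unique and lies in the Euclidean factor of $T_y$. Moreover,
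$$D_yf=-D_yG=c\langle E,\cdot\rangle.$$

*Proof.* Let $\gamma$ be a quasigeodesic through $y=\gamma(0)$. The functions $f\circ\gamma$ and $G\circ\gamma$ are semiconcave, and their sum has a local minimum at 0. So both are differentiable at 0, with opposite derivatives. Hence $D_yf=-D_yG$.

If $x\ne y$, take $\gamma^+(0)$ to be a direction to $x$. Then $D_yd_x(\gamma^-(0))=1$. By first variation, every direction to $x$ is antipodal to $\gamma^-(0)$. The remaining assertions follow. ∎

For a function $f$ on a subset $Y\subset X$ and $0<t\le1/10$, put
$$Q_tf(x)=\inf_{y\in Y}\Big(f(y)+\frac{|xy|^2}{2t}\Big),\qquad \ell_{x,y}(z)=\frac{|yz|^2-|yx|^2-|xz|^2}{2t}.$$
In Euclidean space, $\ell_{x,y}$ is affine.

Suppose the infimum for $x$ is attained at an interior point $y$ of $Y$, near which $f$ is $L$-Lipschitz. Moving $y$ towards $x$, and then using $y$ as a competitor for $x'$, gives
$$|xy|\le Lt,\qquad Q_tf(x')-Q_tf(x)\le L|xx'|+|xx'|^2/(2t).\tag{5}$$
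If $f$ is 1-Lipschitz on $Y=X$, minimizers exist. By (3) and (5), $Q_tf$ is then 1-Lipschitz and $(2/t)$-concave. Also $f-t/2\le Q_tf\le f$.

**Lemma 5.** Let $g=Q_tf$. Suppose the infimum for $x$ is attained at $y$ with $|xy|\le2t$. Suppose $f$ is $\lambda$-concave on $B(y,\varrho)\subset Y$, for a constant $|\lambda|\le5$. Then
$$g(z)-g(x)\le\ell_{x,y}(z)+(\lambda+12t)|xz|^2/2\tag{6}$$
for all $z$ sufficiently near $x$. If $\varrho\ge6t$, then (6) holds whenever $|xz|\le t$.

If $g$ is locally Lipschitz and the hypothesis holds at every point of an open set, then $g''\le\lambda+21t$ on that set.

*Proof.* By Lemma 4, $E=\log_yx$ lies in the Euclidean factor and $D_yf=\langle E,\cdot\rangle/t$. So we can write $\log_yz=E+V$, where the three vectors lie in a flat half-plane or a ray.

If $|xz|\le t$, then $|V|\le5t$. Also $V\to0$ as $z\to x$. This is clear if $x=y$. Otherwise the geodesics $[yz]$ converge to the unique geodesic $[yx]$. By lower semicontinuity of angles, any limit $\xi$ of their directions satisfies $\angle(E,\zeta)\le\angle(\xi,\zeta)$ for all geodesic directions $\zeta$. So $\xi$ is the direction of $E$.

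In both cases of the lemma, therefore, $|V|<\varrho$. Put $y'=\exp_yV$. Concavity along the quasigeodesic and two applications of (4) give
$$f(y')\le f(y)+\frac{\langle E,V\rangle}t+\frac\lambda2|V|^2,$$
$$|y'z|^2\le|E|^2+4t^2|V|^2,\qquad |xz|^2\le(1+4t^2)|V|^2 .$$
Use $y'$ as a competitor for $z$, and substitute $2\langle E,V\rangle=|yz|^2-|yx|^2-|V|^2$. This gives
$$g(z)-g(x)\le\frac{|yz|^2-|yx|^2}{2t}-\Big(\frac1t-\lambda-4t\Big)\frac{|V|^2}2 .$$
The bracket lies in $[0,2/t]$, and $|V|^2\ge(1-4t^2)|xz|^2$. This proves (6).

For the last assertion, restrict (6) to a quasigeodesic through $x$. Near $x$ we have $(d_y^2/2)''\le1+9t^2$, so (1) holds with constant $\lambda+21t$. ∎

## 4. Perturbed minimum points are quantitatively regular

Let $\dim X=n$. In this section, constants depend only on $n$ and $v$.

Let $a=a(n,v)\in(0,1/100)$ be a number fixed in Step 1 below. Choose a maximal $a$-separated set $\mathcal Q\subset X$. Let $\nu=\nu(n,a)$ bound the number of its points in any ball of radius 2. Put
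$$\psi_q=-\nu^{-1}(1-d_q^2)_+^3,\qquad\Psi=\sum_{q\in\mathcal Q}\psi_q .$$
Then $-1\le\Psi\le0$. The function $\Psi$ and all its partial sums are 6-Lipschitz and 12-concave.

**Lemma 6.** There are $\eta_0,C>0$ with the following property. Let $\operatorname{vol}B(m,2)\ge v$, $K\ge1$ and $\eta=Kr\le\eta_0$. Suppose $w$ is $K$-concave on $B(m,20r)$, and $W=w+\Psi$ attains its minimum over this ball at $m$. Then there is a $Cr$-Lipschitz function $P$ on $B(m,2r)$ with
$$P''\ge2-C\eta,\qquad|P-d_m^2|\le C\eta r^2 .$$

*Proof.* Normalize $W(m)=0$. Note that $r\le\eta$.

**Step 1: coordinates.** Let $\mathcal Q_m=\mathcal Q\cap B(m,1/2)$. For $q\in\mathcal Q_m$, apply Lemma 4 to $(W-\psi_q)+\psi_q$. It shows that $D_mW=0$, that $E_q=\log_mq$ lies in the Euclidean factor of $T_m$, and that
$$D_m\psi_q=-c_q\langle E_q,\cdot\rangle,\qquad c_q\ge3/\nu .$$

By (4), the vectors $E_q$ are $a/2$-separated. The $a$-balls about the points of $\mathcal Q_m$ cover $B(m,1/4)$, so $\#\mathcal Q_m\ge c(n)va^{-n}$. On the other hand, an $a/2$-separated subset of the unit ball of $\mathbb R^n$ that lies within distance $a$ of a hyperplane has at most $C(n)a^{1-n}$ points. Fix $a$ so small that these two bounds are incompatible.

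It follows that $T_m=\mathbb R^n$ and that $S=\sum_{q\in\mathcal Q_m}E_q\otimes E_q\ge a^2\,\mathrm{Id}$. Define
$$\Phi=-\sum_{q\in\mathcal Q_m}c_q^{-1}\big(\psi_q-\psi_q(m)\big)S^{-1}E_q .$$
This map to $\mathbb R^n$ is $C$-Lipschitz, with $\Phi(m)=0$ and $D_m\Phi=\mathrm{Id}$.

**Step 2: $\Phi$ is almost affine.** Put $K'=K+12$. The functions $W$, $\psi_q$ and $W-\psi_q$ are $K'$-concave. Since $D_mW=0$, we have $0\le W\le CKr^2$ on $B(m,20r)$. By (2), $|DW|\le C\eta$ on $B(m,19r)$.

Let $\gamma$ be a quasigeodesic in $B(m,19r)$, and let primes denote derivatives along $\gamma$. The measures $K'-\psi_q''$ and $K'-(W-\psi_q)''$ are nonnegative, with sum $2K'-W''$. Hence $|\psi_q''|\le3K'-W''$, and so
$$|\Phi''|\le C_0(3K'-W'')\tag{7}$$
as measures, for some $C_0=C_0(n,v)$. On an interval of length at most $20r$, the right side has mass at most $C\eta$. Therefore
$$\big|\Phi(\gamma(s))-\Phi(\gamma(0))-s\,D\Phi(\gamma^+(0))\big|\le C\eta r\qquad(0\le s\le20r).\tag{8}$$

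Apply (8) to geodesics and quasigeodesics starting at $m$. For $|mz|<19r$ and $|V|<19r$ we get
$$|\Phi(z)-\log_mz|\le C\eta r,\quad\big||\Phi(z)|^2-|mz|^2\big|\le C\eta r^2,\quad|\Phi(\exp_mV)-V|\le C\eta r.\tag{9}$$

**Step 3: distances.** We claim that for $z,z'\in B(m,5r)$,
$$\big||zz'|^2-|\Phi(z)-\Phi(z')|^2\big|\le C\eta r^2.\tag{10}$$
The upper bound on $|zz'|^2$ follows from (4) at $m$ and (9). For the lower bound, let $z''$ be the midpoint of a geodesic $[zz']$. By (3),
$$\tfrac12\big(|mz|^2+|mz'|^2\big)-|mz''|^2\le\tfrac14|zz'|^2+Cr^4 .$$
By (8) and (9), the left side equals $\frac14|\Phi(z)-\Phi(z')|^2+O(\eta r^2)$.

**Step 4: infinitesimal distances.** We claim that
$$|D_z\Phi(\xi)|\ge1-C\eta\qquad\text{for all }z\in B(m,2r),\ \xi\in\Sigma_z.\tag{11}$$
For each unit vector $e\in\mathbb R^n$, (9) provides $z_e\in B(m,4r)$ with $\Phi(z_e)=\Phi(z)+re+O(\eta r)$. By (10), $|zz_e|=r+O(\eta r)$. Let $\xi_e$ be a direction from $z$ to $z_e$. Then (4) and (10) give
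$$\cos\angle(\xi_e,\xi_{e'})\le\langle e,e'\rangle+C\eta .$$

Take a distance-nondecreasing map $j:\Sigma_z\to S^{n-1}$ and put $G(e)=j(\xi_e)$. Then $\langle G(e),G(e')\rangle\le\langle e,e'\rangle+C\eta$. Taking $e'=-e$ gives $|G(e)+G(-e)|\le C\sqrt\eta$. Applying the inequality to both $e$ and $-e$ now gives
$$|\langle G(e),G(e')\rangle-\langle e,e'\rangle|\le C\sqrt\eta .$$
So the image of the standard basis is $C\sqrt\eta$-close to an orthonormal basis. Taking inner products with that basis shows that $G$ is uniformly $C\sqrt\eta$-close to an orthogonal map $O$. For $e=O^{-1}j(\xi)$ we obtain $\angle(\xi,\xi_e)\le C\sqrt\eta$.

Put $z'=\exp_z(r\xi/2)$. Since $\cos\angle(\xi,\xi_e)\ge1-C\eta$, inequality (4) gives $|z'z_e|^2\le r^2/4+C\eta r^2$. By (8) and (10),
$$|e-\tfrac12D_z\Phi(\xi)|\le\tfrac12+C\eta,$$
which proves (11).

**Step 5: the function.** On $B(m,2r)$ we have $|\Phi|\le3r$. Put $P=|\Phi|^2-6C_0rW$. Along any quasigeodesic, (7) and (11) give
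$$P''=2|\Phi'|^2+2\langle\Phi,\Phi''\rangle-6C_0rW''\ge2|\Phi'|^2-18C_0K'r\ge2-C\eta .$$
The other two properties follow from (9), the Lipschitz bound on $\Phi$, and the bounds on $W$ and $DW$. ∎

## 5. From approximate to true concavity

Inequality (12) below involves only distances and values, and it allows an additive error. This makes it stable under Gromov–Hausdorff perturbation.

**Proposition 7.** For $n\ge2$ and $v,M>0$ there are $t_0,C>0$ with the following property. Let $\dim X=n$, and let $U\subset X$ be open with $\operatorname{vol}B(x,1)\ge v$ for $x\in U$. Let $0<t\le t_0$. Let $g:X\to\mathbb R$ be 1-Lipschitz and $(2/t)$-concave, and let $\lambda:X\to[-1,1]$ be 1-Lipschitz.

Suppose that for each $m$ with $\operatorname{dist}(m,U)\le3t$ there is $y\in X$ with $|my|\le t+t^2$ and
$$g(z)-g(m)\le\ell_{m,y}(z)+\lambda(m)\frac{|mz|^2}2+Mt^9\qquad\text{whenever }|mz|\le t^4.\tag{12}$$
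Then there is a locally $(1+Ct)$-Lipschitz function $u$ on $U$ with $g\le u\le g+4t$ and $u''\le\lambda+Ct$.

*Proof.* By exhaustion and the Arzelà–Ascoli theorem, we may assume that $U$ is bounded. Let $\Lambda$ be a constant to be chosen at the end. No other constant will depend on it.

Call a function $u$ on $U$ *admissible* if:

- $g\le u\le g+4t$;
- $u$ is locally $(1+\Lambda t)$-Lipschitz;
- $u''\le\lambda+\Lambda t$ on the open set $\{u<g+4t\}$.

The function $g+4t$ is admissible, and so is the minimum of two admissible functions. Let $u$ be the infimum of all admissible functions. By equicontinuity, $u$ is a locally uniform limit of a decreasing sequence of admissible functions, so it is admissible.

It remains to show that $u<g+4t$ everywhere. Suppose instead that $u(x_0)=g(x_0)+4t$.

**Step 1: a regular contact point.** Define on $X$
$$u^*(z)=\inf_{x\in U}\Big(\frac{|xz|^2}{2t}-u(x)\Big),\qquad H=g+u^*+t\Psi .$$
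For $x\in U$,
$$\frac{|xz|^2}{2t}-|xz|-4t\ \le\ g(z)+\frac{|xz|^2}{2t}-u(x)\ \le\ \frac{|xz|^2}{2t}+|xz|.\tag{13}$$
So the continuous function $H$ attains its minimum at some point $m$. Since $H(m)\le H(x_0)\le-4t$, we have
$$g(m)+u^*(m)\le-3t.\tag{14}$$
By (13) and (14), $\operatorname{dist}(m,U)\le3t$.

For $z\in B(m,t)$, (13) shows that $g(z)+u^*(z)\le12t$, so points $x$ with $|xz|\ge10t$ do not affect the infimum. By (3), $u^*$ is therefore $(2/t)$-concave on $B(m,t)$.

Apply Lemma 6 with $w=(g+u^*)/t$, $K=4t^{-2}$ and $r=t^4$, so that $\eta=4t^2$. We get a $Ct^4$-Lipschitz function $P$ on $B(m,2r)$ with
$$P''\ge2-Ct^2,\qquad|P-d_m^2|\le Ct^{10}.$$

**Step 2: a barrier at $m$.** Let $y$ be the point given by (12). For a constant $\beta>0$ with $\beta t\le1$, put
$$h=\frac{d_y^2}{2t}-\Big(\frac1t-\lambda(m)-\beta t\Big)\frac P2+t\Psi+\text{const}.$$
Choose the additive constant so that $h(m)+u^*(m)=-t^9$.

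For $|mz|\le r$, (12) and the estimate for $P$ give
$$h(z)+u^*(z)\ge-t^9+H(z)-H(m)+\beta t\frac{|mz|^2}2-C_1t^9,$$
where $C_1$ does not depend on $\beta$. Fix $\beta=2C_1+4$. Since $H(z)\ge H(m)$,
$$h+u^*\ge t^9\quad\text{on }\{d_m=r\}.\tag{15}$$

On $B(m,2r)$ we have $d_y\le t+2t^2$. So on this ball $h$ is $(1+Ct)$-Lipschitz, and
$$h''\le\frac{1+4t^2}t-\Big(\frac1t-\lambda(m)-\beta t\Big)(1-Ct^2)+12t\le\lambda(m)+Ct .$$

**Step 3: moving the barrier to $U$.** Put
$$b(x)=\min_{|mz|\le r}\Big(h(z)+\frac{|xz|^2}{2t}\Big).$$
This function is locally Lipschitz and has three further properties.

(i) *We have $b<u$ somewhere in $U$.* This follows from $h(m)+u^*(m)<0$.

(ii) *We have $b\ge g$.* By (14), $h(m)\ge g(m)+3t-t^9$. So $h\ge g+2t$ on $\bar B(m,r)$, and $b\ge Q_tg+2t\ge g$.

(iii) *On the open set $O=\{x\in U:b(x)<u(x)+t^9\}$, the function $b$ is locally $(1+Ct)$-Lipschitz and $b''\le\lambda+Ct$.* Indeed, for $x\in O$ and $|mz|=r$, (15) gives
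$$h(z)+\frac{|xz|^2}{2t}\ge h(z)+u^*(z)+u(x)>b(x).$$
So every minimizer $z$ for $x$ lies in the open ball $B(m,r)$. Now (5) gives the Lipschitz bound and $|xz|\le2t$. Lemma 5 gives $b''\le\lambda(m)+Ct$ on $O$. Finally, $\lambda(m)\le\lambda(x)+3t$ for $x\in O$.

Choose $\Lambda$ larger than the constants in (iii). Then $\min(u,b)$ is admissible. It lies between $g$ and $g+4t$ by (ii). Near a point where $b>u$ it equals $u$. Near a point where $b<u$ it equals $b$, and (iii) applies. Near a point where $b=u$, both functions satisfy the Lipschitz bound, and both satisfy the concavity bound if their common value is below $g+4t$.

By (i), this contradicts the minimality of $u$. ∎

## 6. Lifting

### Proof of Theorem 1

Let $g=Q_t(f|_X)$ on $X$ and $\bar g=Q_t(f|_A)$ on $A$. In both spaces, minimizers lie within distance $t$.

Suppose $x\in X$ and $\bar x\in A$ lie within $4t$ of $U$, and $|x\bar x|\le\delta$. Replacing a minimizer by a $\delta$-close point of the other space gives
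$$|g(x)-\bar g(\bar x)|\le5\delta.$$

Let $m\in X$ satisfy $\operatorname{dist}(m,U)\le3t$. Choose $\bar m\in A$ within $\delta$ of $m$, a minimizer $\bar y\in A$ for $\bar g(\bar m)$, and $y\in X$ within $\delta$ of $\bar y$. Then $|my|\le t+2\delta\le t+t^2$.

The ball $B_A(\bar y,6t)$ lies in $N$, and $f$ is $(\lambda(m)+8t)$-concave on it. Given $z\in X$ with $|mz|\le t^4$, choose $\bar z\in A$ within $\delta$ of $z$. Lemma 5, applied in $A$, gives
$$\bar g(\bar z)-\bar g(\bar m)\le\ell_{\bar m,\bar y}(\bar z)+(\lambda(m)+20t)\frac{|\bar m\bar z|^2}2 .$$

All distances here are at most $3t$. So removing the bars changes each squared distance by $O(t\delta)$, and each side by $O(\delta)$. Also $t|mz|^2\le t^9=\delta$. Thus (12) holds with an absolute constant $M$.

Proposition 7 now provides $u$, and $f-t/2\le g\le u\le f+4t$. ∎

### Proof of Corollary 3

Put $f=\sin\min(\rho,\pi/2)$ and $t=\delta^{1/9}$. The set $\Omega$ is an Alexandrov space of curvature ≥ 1 whose boundary is its topological boundary, and geodesics between interior points stay in the interior (see [Le, §2] for these standard facts). By [Pe, 3.3.1], $f''\le-f$ in the interior of $\Omega$.

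Apply Theorem 1 with $\lambda=-f$ and $U=X\cap\{f>12t\}$. With $C$ from that theorem, put $s=(C+13)t$. Then $u$ is concave on $X\cap\{f>s\}$. The set $\Omega'=\{u\ge4s\}$ is compact, and
$$X\cap\{f\ge5s\}\subset\Omega'\subset\{f\ge 7s/2\}.$$
This gives the stated inclusions.

For convexity, it suffices to show that a geodesic with endpoints in $\Omega'$ stays in $\{f>s\}$. Suppose it contains a point where $f=s$. Moving this point and the endpoints to $A$, we find $x,y,z\in A$ with
$$f(x),f(y)\ge3s,\qquad0<f(z)\le3s/2,\qquad|xz|+|zy|\le|xy|+6\delta .$$

Follow the gradient curve of $f$ from $z$ for time $s/2$. Along it, $0<f\le2s$. Since $f$ is concave in the interior of $\Omega$ and $\operatorname{diam}A\le\pi$, the distances to $x$ and to $y$ both decrease at rate at least $s/\pi$. The triangle inequality then gives $s^2/\pi\le6\delta$, which is false. ∎

### Limits of Theorem 1

Let $A$ be the flat cylinder $ds^2+d\theta^2$, with $f=s$ and $\lambda=0$. Let $X$ be the cylinder $ds^2+\phi(s)^2d\theta^2$.

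Suppose that on $\{|s|<2\}\subset X$ a function $u$ satisfies $|u-s|\le\mu$ and $u''\le\mu$. Averaging over rotations, we may assume $u=u(s)$. Then for almost every $s$ near 0,
$$u_s\ge u(s+1)-u(s)-\mu/2\ge1-3\mu,\qquad u_s\,\phi'/\phi\le\mu .$$
The second inequality is the Hessian bound in the $\theta$-direction.

First take $\phi=1+\frac12\varepsilon^2\sin(s/\varepsilon)$. The curvature is at least $-1$, and distances in $A$ and $X$ differ by $\delta=O(\varepsilon^2)$. The inequalities force $\mu\ge\varepsilon/4$ for small $\varepsilon$. So the exponent cannot exceed $1/2$.

Next take $\phi=\varepsilon e^s$ and replace $A$ by $\mathbb R$. The curvature is $-1$ and $\delta=O(\varepsilon)$ on bounded ranges of $s$, but $\mu\ge1/4$. So the volume bound is needed, even for $\lambda=0$.

## 7. Proof of Theorem 2

For $r\le1$, rescale the metric by $1/r$. By Bishop–Gromov, unit balls centred in the rescaled $B(p,r)$ have volume at least $c(n)v$. So Theorem 1 and Proposition 7 apply at every scale with uniform constants.

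### Part (b)

Rescale so that $r=1$. Let $A$ be the cone, with vertex $o$. Glue $A$ and $X$ to a metric space that realizes the closeness of the two balls.

On $B(o,2)$, the function $-d_o^2/4$ is 1-Lipschitz and $(-\frac12)$-concave. Apply Theorem 1 with $U=B(p,1)$, and take $F=-2u/(\frac12-C\delta^{1/9})$. If $\delta$ is not small, the claim follows from $e_p\le1$.

### Part (a)

**Step 1: the radial flow is almost a homothety at most scales.** Let $\Gamma$ be the gradient flow of $d_p^2/2$ for time $\log2$. It satisfies $|p\,\Gamma x|\le2|px|$, and it sends the midpoint of any geodesic $[py]$ to $y$. So $\Gamma$ maps $B(p,r)$ onto $B(p,2r)$. For $r\le1/2$, (3) shows that $\Gamma$ is $2L$-Lipschitz on $B(p,r)$, with $L=1+Cr^2$.

Define
$$I(r)=r^{-2n-1}\iint_{B(p,r)^2}|xx'|\,dx\,dx',$$
$$\Delta(r)=r^2+\frac1r\sup_{x,x'\in B(p,r)}\Big||xx'|-\tfrac12|\Gamma x\,\Gamma x'|\Big|.$$
Then $0\le I(r)\le C(n)$ for $r\le1$.

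The function $E(x,x')=L|xx'|-\frac12|\Gamma x\,\Gamma x'|$ on $B(p,r)^2$ is nonnegative, $C$-Lipschitz and at most $Cr$. The map $\Gamma$ is onto $B(p,2r)$ and multiplies volumes by at most $(2L)^n$. Therefore
$$r^{-2n-1}\iint E\le L\,I(r)-L^{-2n}I(2r)\le I(r)-I(2r)+Cr^2 .$$

For $x\in B(p,r)$ and $s\le r$, the set $B(x,s)\cap B(p,r)$ contains a ball of radius $s/2$. Its volume is therefore at least $c(n)vs^n$. Hence $(\sup E)^{2n+1}\le C\iint E$. Summing over $r=2^{-k}$, the terms $I(r)-I(2r)$ telescope, and we obtain
$$\sum_{k\ge1}\Delta(2^{-k})^{2n+1}\le C(n,v).\tag{16}$$

**Step 2: we show that $e_p(r/2)\le C\Delta(r)^{1/9}$.** Write $\Delta=\Delta(r)=t^9$. We may assume that $t$ is small. Rescale so that $r=1$. The curvature is now at least $-\Delta$.

For $x\in B(p,1)$, let $\sigma_x:[0,2]\to X$ be a constant-speed geodesic from $p$ to $\Gamma x$, and put $x'=\sigma_x(1)$. Since $\Gamma x'=\Gamma x$, we have $|xx'|\le\Delta$.

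Put
$$g=Q_t\Big(-\frac{\min(d_p,1)^2}{2(1+t)}\Big).$$
This function is 1-Lipschitz and $(2/t)$-concave. The inequality $|py|^2/(1+t)\le|px|^2+|xy|^2/t$ gives $g\ge-d_p^2/2$. For $x\in B(p,3/4)$, the competitor $\sigma_x(1+t)$ shows that $g(x')=-|px'|^2/2$.

Let $m,z\in B(p,3/4)$ with $|mz|\le t^4$. For $\alpha,\beta\in[0,2]$, put
$$J(\alpha,\beta)=\alpha^2|pm'|^2+\beta^2|pz'|^2-|\sigma_m(\alpha)\,\sigma_z(\beta)|^2 .$$
By (3), the second derivative of $J$ in each variable is at least $-C\Delta$. Also $J(2,0)=0$, and $J(2,2)\le4J(1,1)+C\Delta$ by the definition of $\Delta$. Hence $J(2,1)\le2J(1,1)+C\Delta$, and then
$$J(1+t,1)\le(1-t)J(1,1)+tJ(2,1)+Ct\Delta\le(1+t)J(1,1)+Ct\Delta .$$

Put $y=\sigma_m(1+t)$, so that $|ym'|=t|pm'|$. Expanding the last inequality and dividing by $2t$ gives
$$g(z')-g(m')=\frac{|pm'|^2-|pz'|^2}2\le\ell_{m',y}(z')-\frac{|m'z'|^2}2+C\Delta .$$
The distances between $y$, $m'$ and $z'$ are $O(t)$. So replacing $m',z'$ by $m,z$ costs $O(\Delta)$. Also $|my|\le t+t^2$.

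Thus (12) holds for $U=B(p,1/2)$ and $\lambda=-1$. Proposition 7 gives $u$ with $u''\le-1+Ct$ and $|u+d_p^2/2|\le Ct$. The function $F=-2u/(1-Ct)$ is 2-convex and within $O(t)$ of $d_p^2$.

Together with (16), this proves (a).

### Part (c)

All constants in this part are absolute. For $k\ge0$, put $r_k=2^{-k}R$ and $\varepsilon_k=64e_p(8r_k)$. We take $c$ small, so that in particular $\varepsilon_k\le1/100$.

By (2) and the Arzelà–Ascoli theorem, the infimum defining $e_p(8r_k)$ is attained. So there is a 2-convex function $F_k$ on $B(p,8r_k)$ with $|F_k-d_p^2|\le\varepsilon_kr_k^2$. By (2), $|DF_k|\le Cr_k$ on $B(p,5r_k)$.

Fix a smooth function $\chi:\mathbb R\to[-1,1]$ equal to $1$ on $[\frac12,10]$ and to $-1$ outside $[\frac13,12]$. On the annulus $A_k=\{r_k/4<d_p<5r_k\}$, put
$$G_k=F_k+\varepsilon_kr_k^2\,\chi(F_k/r_k^2).$$
These functions have the following properties:

- $G_k''\ge2-C\varepsilon_k$, by the chain rule, and $|G_k-d_p^2|\le2\varepsilon_kr_k^2$.
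- $G_k\ge d_p^2$ on the open annulus $\{r_k<d_p<3r_k\}$. These annuli cover $B(p,R)\setminus\{p\}$.
- $G_k\le d_p^2$ where $d_p<r_k/2$ or $d_p>4r_k$.

On $B(p,R)\setminus\{p\}$, define $G(x)=\max\{G_k(x):x\in A_k\}$. By the last two properties, near each point $x$ the function $G$ is the maximum of the finitely many $G_k$ with $x\in A_k$. For these indices, $8r_k<32|px|$.

Hence, for an absolute constant $C_2$, the function $G$ is $\big(2-C_2\bar e_p(32|px|)\big)$-convex near $x$. Also, for $c$ small,
$$d_p^2\le G\le\big(1+C\bar e_p(32d_p)\big)d_p^2\le2d_p^2 .$$

Finally, put
$$\varphi(s)=\int_0^s\big(1+C_2\,\bar e_p(32\sqrt\tau)\big)\,d\tau,\qquad F=\varphi\circ G,\qquad F(p)=0 .$$
Then $F$ is locally Lipschitz and satisfies the two-sided bound in (c).

It remains to check convexity. Fix $x\ne p$ and put $\alpha=C_2\bar e_p(32|px|)\le1$. The function $\varphi$ is convex, and it has a supporting line at $G(x)$ of slope at least $1+\alpha$. Since $(1+\alpha)(2-\alpha)\ge2$, a 2-convex function touches $F$ from below at $x$. Along a quasigeodesic with $\gamma(0)=p$,
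$$F(\gamma(s))\ge|p\gamma(s)|^2=s^2+o(s^2).$$
Criterion (1), applied to $-F$, shows that $F$ is 2-convex on $B(p,R)$. ∎
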